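\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\kk}{\mathfrak k}
\newcommand{\pp}{\mathfrak p}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}

\title{The Stable Topology of Flat $SL(n,\R)$-Connections on a Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n^w$ be the moduli space of irreducible flat $SL(n,\R)$-connections
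with Stiefel--Whitney class $w$ on a closed surface of genus $g$. For every
$n\ge3$ we compute the Betti numbers of $M_n^w$ through degree $2g-22$. They
are not those of the classifying space of the gauge group, even after the
Hitchin components are discarded, and even when $n$ and $g$ are large. The
excess comes from Higgs bundles that are of Hitchin type away from a divisor.
For odd $n$, the Poincar\'e series of the three components add up, in this
range, to exactly three times the Atiyah--Bott series.
\end{abstract}

\maketitle

\section{Introduction}

Atiyah and Bott \cite{AB} studied flat connections on a closed oriented
surface $\Sigma$ of genus $g$ by comparing them with all connections. For a
compact semisimple group, the moduli space of irreducible flat connections has
the rational cohomology of the classifying space of the gauge group, through a
range that grows with $g$. Bradlow, Garc\'{\i}a-Prada and Gothen \cite{BGG2}
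made such comparisons for the low homotopy groups of moduli spaces attached to
$GL(n,\C)$ and $U(p,q)$.

For $SL(n,\R)$ much less is known. Hitchin described the components of non-zero
Euler class for $n=2$ \cite{Hi1}. For $n\ge3$ he counted the components of the
$PSL(n,\R)$ moduli space and found the contractible ones that now bear his
name \cite{Hi2}. Oliveira \cite{Ol} extended the count to $PGL(n,\R)$. These
counts leave open the problem of computing the cohomology of the remaining
components. In particular, one can ask whether those components obey the
Atiyah--Bott approximation in large genus or large rank.

We solve this problem in a stable range, for all ranks at once, and find that
the approximation fails. Fix $n\ge3$ and $w\in\Z/2$. Let $M_n^w$ be the
manifold of $SL(n,\R)$-conjugacy classes of representations
$\pi_1\Sigma\to SL(n,\R)$ that are irreducible over $\C$ and have second
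Stiefel--Whitney class $w$. Write $P$ for the rational Poincar\'e series in
the variable $t$, and put
\begin{gather*}
Z(u)=\frac{(1+tu)^{2g}}{(1-u)(1-t^2u)},\qquad
A_l^{\pm}=\prod_{c=1}^{l}Z\bigl((\pm1)^c\,t^{4c-2}\bigr),\\
Y(u)=\text{the even part in $u$ of }\ Z(u)+(2^{2g}-1)(1+tu)^{2g-2}.
\end{gather*}

\begin{thm}\label{main}
Let $g\ge11$. The following congruences hold modulo $t^{2g-21}$.
If $n=2l+1\ge3$, then
\[
P(M_n^w)\equiv\tfrac32\,A_l^++\tfrac12(-1)^wA_l^-.
\]
If $n=2l\ge4$, then, with $i=\sqrt{-1}$,
\[
P(M_n^w)\equiv A_{l-1}^+\bigl(Z(t^{n-2})+Y(t^{n-2})\bigr)
+(-1)^{w+l(g-1)}A_{l-1}^-\,Y(i^{\,l}t^{n-2}).
\]
\end{thm}

For comparison, the classifying space
$\B^w\simeq\operatorname{Map}_w(\Sigma,BSO(n))$ of the gauge group has
\begin{equation}\label{AB}
P(\B^w)=A_l^+\quad(n=2l+1),\qquad
P(\B^w)=A_{l-1}^+Z(t^{n-2})\quad(n=2l).
\end{equation}
Let $h$ be the number of Hitchin components and $w_H$ their Stiefel--Whitney
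class. Thus $(h,w_H)=(1,0)$ for $n$ odd, and $(h,w_H)=(2^{2g+1},l(g-1))$ for
$n=2l$. Reading off coefficients gives the following.

\begin{cor}\label{cor}
Let $g\ge12$.
\begin{enumerate}
\item If $w\ne w_H$, then $M_n^w$ is connected and $b_2(M_n^w)=b_2(\B^w)+h$.
\item If $n\ge2g$, then modulo $t^{2g-21}$
\[
P(M_n^w)\equiv A_\infty^++\frac h2\bigl(A_\infty^++(-1)^{w+w_H}A_\infty^-\bigr).
\]
\end{enumerate}
\end{cor}

So in these degrees the Betti numbers are eventually periodic in the rank, and
they do not tend to those of $\operatorname{Map}_w(\Sigma,BSO)$.

The proof uses Hitchin's description of $M_n^w$ by Higgs bundles. It also uses
two known techniques: Simpson's filtrations with semistable associated graded
\cite{Si2}, of which we need an orthogonal version, and the estimate of a Morse
index by the degrees of a kernel and a cokernel, due to Bradlow,
Garc\'{\i}a-Prada and Gothen \cite{BGG1}. The new point is a classification,
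uniform in $n$, of all the strata of small codimension, including those whose
associated graded is reducible.

\begin{rem}
Theorem \ref{main} does not give the whole Poincar\'e polynomial, and we have
not tried to optimize the constant $22$. It concerns only irreducible
representations. A comparison for $n=3$ between the full character varieties
of $SL(3,\R)$ and $SO(3)$ is stated in \cite{Ol}. We do not use it. Corollary
\ref{cor} shows that for $w=1$ the irreducible loci of these two varieties have
different second Betti numbers.
\end{rem}

\begin{rem}
For odd $n$ the theorem gives $P(M_n^0)+P(M_n^1)\equiv3P(\B^0)$. Two of the
copies come from stable orthogonal bundles. The third consists of the Hitchin
component together with strata of positive codimension in the other two
components. These strata add up to the Atiyah--Bott series because the
coefficients in their codimension formula \eqref{iota} are the exponents of
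$SO(n)$. This suggests a general statement.
\end{rem}

\begin{conj}
Let $G$ be a connected split real simple group with trivial center, not of type
$A_1$, $B$ or $C$. In a range of degrees growing with $g$, the Poincar\'e
series of the moduli space of irreducible flat $G$-connections is its number of
components times $P(\operatorname{Map}_0(\Sigma,BG))$.
\end{conj}

\section{The construction of $M_n^w$}

Give $\Sigma$ a complex structure, with canonical bundle $K$. An
$SO(n,\C)$-bundle is a holomorphic vector bundle $E$ of rank $n$ with a
non-degenerate symmetric form $Q$ and a compatible trivialization of $\det E$.
From now on $\B^w$ denotes the stack of such bundles with $w_2=w$. It is smooth
of dimension $(g-1)\binom n2$ and has the homotopy type named above.

Let $\kk\subset\End E$ be the bundle of skew endomorphisms, and let $\pp$ be
the bundle of traceless self-adjoint ones. Consider pairs $(E,\phi)$ with
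$\phi\in H^0(\pp\otimes K)$. A pair is \emph{stable} if every proper non-zero
$\phi$-invariant subbundle of $E$ has negative degree. Let $\M^w$ be the stack
of stable pairs with $E\in\B^w$.

The deformations of a pair are governed by the hypercohomology of the complex
\[
C=\bigl[\kk\xrightarrow{\ \ad\phi\ }\pp\otimes K\bigr],
\]
placed in degrees $0$ and $1$ \cite{BR}. Stability and Serre duality give
$\HH^0(C)=\HH^2(C)=0$. Hence $\M^w$ is smooth of dimension
\[
N=-\chi(C)=(n^2-1)(g-1).
\]
It is of finite type, and each of its points has the center of $SO(n,\C)$ as
automorphism group.

\begin{thm}[Non-abelian Hodge theory; see \cite{Hi2,Si1,GGM}]\label{nah}
The coarse space of $\M^w$ is homeomorphic to $M_n^w$. Also, if $(V,\theta)$ is
a polystable Higgs bundle of degree $0$, then so is $(\End V,\ad\theta)$.
\end{thm}

In particular $\M^w$ and $M_n^w$ have the same rational cohomology. We need
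three more standard facts.

\begin{enumerate}
\item[(a)] The ring $H^*(\B^w;\Q)$ is freely generated by the K\"unneth
components of generators of $H^*(BSO(n);\Q)$, evaluated on the universal bundle
\cite{AB}. So \eqref{AB} holds, and $H^j(\B^w)$ is pure of weight $j$.

\item[(b)] The Harder--Narasimhan polygon of $E$ is upper semicontinuous. The
bundles with a given polygon form a locally closed substack, isomorphic to the
stack of bundles equipped with their Harder--Narasimhan flag \cite{Sh,Be}. This
flag is self-dual, because it is unique.

\item[(c)] One has $\sum_d P(\Sym^d\Sigma)\,u^d=Z(u)$ \cite{Ma}. For even $d$,
let $\widetilde{\Sym}{}^d\Sigma$ be the $2^{2g}$-fold cover parametrizing a
divisor $D$ and a square root of $K(-D)$. Then
$\sum_{d\text{ even}}P(\widetilde{\Sym}{}^d\Sigma)\,u^d=Y(u)$ \cite[\S7]{Hi1}.
\end{enumerate}

We now describe the pieces of $\M^w$ that carry its cohomology in low degrees.
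Put
\[
m=g-10,\qquad l=\lfloor n/2\rfloor.
\]
Let $U\subset\M^w$ be the open set where $E$ is stable as a vector bundle.

A \emph{defect} is a sequence $\delta=(\delta_1,\dots,\delta_{n-1})$ of
non-negative integers with $\delta_c=\delta_{n-c}$, and with $\delta_l$ even if
$n=2l$. Set
\begin{equation}\label{iota}
\iota(\delta)=
\begin{cases}
\sum_{c=1}^{l}(2c-1)\delta_c,& n=2l+1,\\[2pt]
\sum_{c=1}^{l-1}(2c-1)\delta_c+(l-1)\delta_l,& n=2l.
\end{cases}
\end{equation}
Call $\delta$ \emph{small} if $\iota(\delta)<m$. Since $n\ge3$, this forces
$\delta_c<m$ for all $c$.

For small $\delta$, let $S_\delta\subset\M^0\sqcup\M^1$ be the locally closed
substack where the Harder--Narasimhan quotients of $E$ are line bundles
$L_1,\dots,L_n$ with
\begin{equation}\label{degrees}
\deg L_c-\deg L_{c+1}=2g-2-\delta_c.
\end{equation}
The stratum $S_0$ is the union of the Hitchin components.

\section{Proof of Theorem \ref{main}}

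There are two steps. First we show that $U$ and the $S_\delta$ fill up $\M^w$
outside a set of codimension $m$. Then we compute the cohomology of these
pieces and show that it adds up.

A \emph{weighting} of a pair $(E,\phi)$ consists of a flag of subbundles
$0=F_0\subset\dots\subset F_s=E$ with $F_j^\perp=F_{s-j}$, and rational numbers
$\lambda_1\ge\dots\ge\lambda_s$ with $\lambda_j=-\lambda_{s+1-j}$, such that
\[
\phi(E^{\ge a})\subset E^{\ge a-1}\otimes K\quad\text{for all }a.
\]
Here $E^{\ge a}$ is the largest $F_j$ with $\lambda_j\ge a$, or $0$ if there is
none. The weighting is \emph{trivial} if all $\lambda_j$ vanish. The associated
graded bundle $V=\bigoplus_a V_a$ is orthogonal, and $\phi$ induces on it a
self-adjoint Higgs field $\theta\colon V_a\to V_{a-1}\otimes K$ of weight $-1$.

Stability of a graded Higgs bundle can be tested on graded subsheaves. Indeed,
the associated graded of an invariant subsheaf is invariant and has the same
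rank and degree.

\begin{lem}\label{weighting}
Every stable pair has a weighting for which $(V,\theta)$ is an orthogonal sum
of graded blocks, each of one of two kinds:
\begin{enumerate}
\item a stable Higgs bundle of degree $0$;
\item a sum $W\oplus W^*$, where $W$ is isotropic, is stable of degree $0$, and
has no part of weight $0$.
\end{enumerate}
Moreover, the blocks of the first kind are pairwise non-isomorphic as Higgs
bundles.
\end{lem}

\begin{proof}
Define the \emph{score} of a weighting to be
\[
\sum_a a\deg V_a=\sum_{j<s}(\lambda_j-\lambda_{j+1})\deg F_j.
\]
If $\lambda_j-\lambda_{j+1}>1$, then $F_j$ is $\phi$-invariant and so has
negative degree. The degrees of subbundles of $E$ are bounded above. Hence the
scores are bounded above.

For a fixed flag, the allowed weights are the rational points of a polyhedron
containing no line. Apart from the symmetry and the ordering, it is defined by
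the inequalities $\lambda_{k(j)}\ge\lambda_j-1$, where $k(j)$ is the least $k$
with $\phi F_j\subset F_k\otimes K$; there is no condition if $k(j)=0$. Only
finitely many polyhedra arise. On each of them the score attains its maximum
at a vertex, and the scores at vertices have bounded denominators. So there is
a weighting of maximal score.

A weighting can be refined as follows. Take a self-dual flag
$0=W_0\subset\dots\subset W_p=V$ of graded $\theta$-invariant subbundles, and
small rational numbers $\epsilon_1>\dots>\epsilon_p$ with
$\epsilon_j=-\epsilon_{p+1-j}$. Lift the induced flag in each $V_a$ to $E$, and
give $(W_j/W_{j-1})_a$ the weight $a+\epsilon_j$. The result is again a
weighting. Its graded Higgs bundle is $\bigoplus W_j/W_{j-1}$, and the score
has changed by $\sum\epsilon_j\deg(W_j/W_{j-1})$.

Start from a weighting of maximal score. Suppose $(V,\theta)$ is not
semistable, and let $W$ be its maximal destabilizing Higgs subbundle. It is
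graded, by uniqueness. It is isotropic, because $Q$ gives a map of semistable
Higgs bundles $W\to W^*$ from positive to negative slope. Refining by
$W\subset W^\perp$ raises the score, a contradiction. So $(V,\theta)$ is
semistable.

Now let $W$ be a maximal graded invariant isotropic subbundle of degree $0$.
Refine by a graded Jordan--H\"older flag of $W$ together with the orthogonal
flag. This produces blocks of the second kind, and a middle term $W^\perp/W$.

A graded stable subobject of degree $0$ of $W^\perp/W$ is either isotropic or
non-degenerate, and the first possibility is excluded by the choice of $W$.
So $W^\perp/W$ is an orthogonal sum of blocks of the first kind.

Suppose two of these were isomorphic. The isomorphism is unique up to a scalar,
hence homogeneous. It has weight $0$, since both sets of weights are symmetric.
It multiplies the form by a scalar, so after rescaling its graph is isotropic.
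This again contradicts the choice of $W$.
\end{proof}

A weighting filters $\kk$ and $\pp$. The stack of weighted pairs with fixed
weights and ranks has deformation complex
\[
C^+=\bigl[\kk^{\ge0}\to\pp^{\ge-1}\otimes K\bigr]\subset C.
\]
The graded pieces of $C$ are the complexes
$C_a=[\kk_a\xrightarrow{\ad\theta}\pp_{a-1}\otimes K]$ formed from $V$. Put
\[
\iota=-\sum_{a<0}\chi(C_a),
\]
and let $\sigma$ be the dimension of the space of traceless self-adjoint
endomorphisms of $V$ that commute with $\theta$. By Serre duality,
$\dim\HH^2(C^+)\le\sum_{a\ge0}\dim\HH^2(C_a)\le\sigma$. Also $\HH^0(C^+)=0$ for
a stable pair. Therefore
\begin{equation}\label{tangent}
\dim\HH^1(C^+)=N-\iota+\dim\HH^2(C^+)\le N-\iota+\sigma.
\end{equation}

\begin{lem}\label{index}
Take a non-trivial weighting as in Lemma \ref{weighting}. Then one of the
following holds.
\begin{enumerate}
\item $\iota-\sigma\ge m$.
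\item $V$ is a sum of line bundles $L_1,\dots,L_n$ of consecutive decreasing
weights, the maps $\theta\colon L_c\to L_{c+1}\otimes K$ are non-zero, and the
degrees $\delta_c$ of their divisors form a defect. In this case $\sigma=0$ and
$\iota=\iota(\delta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Higgs bundle $(V,\theta)$ is polystable of degree $0$. By Theorem
\ref{nah}, every subsheaf of $\End V$ killed by $\ad\theta$ has degree at most
$0$. So $-\chi(\ker C_a)\ge(g-1)\rk\ker C_a$.

The cokernel of $C_a$, modulo torsion, is $T\otimes K$, where
$T^*\subset\pp_{1-a}$ is killed by $\ad\theta$. Thus $\deg T\ge0$ and
$\chi(\coker C_a)\ge0$. It follows that
\begin{equation}\label{R}
\iota\ge(g-1)R,\qquad\text{where } R=\sum_{a<0}\rk\ker C_a.
\end{equation}

Let $e$ be the value of $\theta$ at a general point of $\Sigma$. For
homogeneous $x,y\in\ker e$, the skew endomorphism
\[
x\wedge y\colon v\mapsto Q(y,v)x-Q(x,v)y
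\]
commutes with $e$, and its weight is the sum of the weights of $x$ and $y$.
Hence $R$ is at least the dimension of the negative weight part of
$\Lambda^2\ker e$.

\emph{Suppose that $k=\dim\ker e\ge2$.} We first check that $R\ge1$. The
weights of $\ker e$ are the bottom weights of the Jordan strings of $e$. The
weights of $\coker e$ are the top weights, and $Q$ makes $\coker e$ dual to
$\ker e$. So the weights of $\ker e$ add up to $-(n-k)/2$. If $e\ne0$, the two
lowest therefore have negative sum. If $e=0$ the same is true, since the
weights of $V$ are symmetric and not all zero, and $n\ge3$.

Let $b$ be the number of blocks. Let $p$ be the number of unordered pairs of
distinct blocks that are not both concentrated in weight $0$. The weighting is
non-trivial, so $p\ge b-1$. A vector of lowest weight in a block lies in
$\ker e$. Its weight is negative unless the block is concentrated in weight
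$0$. Hence $R\ge p$.

Next we bound $\sigma$. Between stable Higgs bundles of degree $0$, the space
of maps has dimension at most $1$. So the self-adjoint endomorphisms of one
block have dimension at most $3$. The maps from one block to another have
dimension at most $4$. They vanish unless one of the two blocks is of the
second kind, in which case the pair is counted by $p$. Removing the trace, we
get
\[
\sigma\le4p+3b-1\le7p+2\le9R.
\]
With \eqref{R} this gives $\iota-\sigma\ge(g-10)R\ge m$.

\emph{Suppose that $k=1$.} Then $e$ has a single Jordan string, so $V$ has the
form described in (2). Self-adjointness gives $\delta_c=\delta_{n-c}$. For
$n=2l$ the number $\delta_l=\deg(L_l^{-2}K)$ is even. Being polystable and
indecomposable, $(V,\theta)$ is stable, so $\sigma=0$.

It remains to compute $\iota$. For $c<d$ we have
\[
\deg\Hom(L_c,L_d)=-(d-c)(2g-2)+\delta_c+\dots+\delta_{d-1}.
\]
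Taking adjoints exchanges the pairs $(c,d)$ and $(n+1-d,n+1-c)$. An orbit of
size two contributes one copy of $\Hom(L_c,L_d)$ to $\kk$ and one to $\pp$. A
fixed pair $(c,n+1-c)$ contributes only to $\pp$.

For $j\ge1$, both $\kk_{-j}$ and $\pp_{-j-1}$ have rank
$\lfloor(n-j)/2\rfloor$. So
$-\chi(C_{-j})=\deg(\pp_{-j-1}\otimes K)-\deg\kk_{-j}$, and the multiples of
$2g-2$ cancel in this difference. On summing over $j$, the contributions of the
orbits of size two cancel as well, once we allow for the absence of $\pp_{-1}$
from the sum. We are left with
\[
\iota=\sum_{c=1}^{l}(\delta_c+\dots+\delta_{n-c})-\sum_{c=1}^{l}\delta_c
=\iota(\delta).\qedhere
\]
\end{proof}

\begin{lem}\label{codim}
The complement in $\M^w$ of the union of $U$ and the strata $S_\delta$, for
$\delta$ small, has dimension at most $N-m$.
\end{lem}

\begin{proof}
This complement is constructible. So it is enough to cover it by countably
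many constructible sets of dimension at most $N-m$. Take a point of it, and
choose a weighting by Lemma \ref{weighting}.

Suppose the weighting is trivial. Then $E$ is an orthogonal sum of pairwise
non-isomorphic stable bundles, of ranks $r_1,\dots,r_b$. We have $b\ge2$, since
the point is not in $U$. Such bundles depend on $(g-1)\sum\binom{r_j}2$
parameters, and they satisfy $h^0(\pp\otimes K)=(g-1)\rk\pp+b-1$. These points
therefore form a set of codimension at least
\[
(g-1)\sum_{j<k}r_jr_k-(b-1)\ge g-2.
\]

Suppose the weighting is non-trivial. In case (2) of Lemma \ref{index}, the
defect is not small. Otherwise the degrees of the $L_c$ would strictly
decrease, the flag would be the Harder--Narasimhan flag, and the point would
lie in $S_\delta$. So in both cases $\iota-\sigma\ge m$, and \eqref{tangent}
gives $\dim\HH^1(C^+)\le N-m$.

There are countably many choices of weights, ranks and degrees. For each
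choice, the weighted stable pairs whose tangent space has dimension at most
$N-m$ form an open substack of dimension at most $N-m$. The images of these
substacks cover the remaining points.
\end{proof}

This finishes the first step. We turn to the cohomology of the pieces.

\begin{lem}\label{open}
The map $U\to\B^w$ induces an isomorphism on $H^j(\,\cdot\,;\Q)$ for
$j\le2m-2$.
\end{lem}

\begin{proof}
If $E$ is stable, then every $\phi$ gives a stable pair, and
$H^1(\pp\otimes K)=H^0(\pp)^*=0$. So $U$ is a vector bundle over the stable
locus of $\B^w$. It suffices to show that the complement of this locus has
codimension at least $g-1$.

A bundle in the complement has a proper stable subbundle $W$ of degree at least
$0$, say of rank $r$. The map $W\to W^*$ is either an isomorphism or zero. In
the first case $E=W\oplus W^\perp$, and such bundles have codimension
$(g-1)r(n-r)$.

In the second case $W$ gives a reduction to a parabolic subgroup $H$. The
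bundle of Lie algebras of $H$ has degree $(n-r-1)\deg W\ge0$. By Riemann--Roch,
the stack of these reductions has dimension at most $(g-1)\dim H$. Since
$n\ge3$, the subgroup $H$ is proper.
\end{proof}

\begin{lem}\label{strata}
Let $\delta$ be small. Then $S_\delta$ is smooth of pure codimension
$\iota(\delta)$. Its rational cohomology, with its Hodge structure, is that of
the smooth projective variety
\[
X_\delta=\prod_{c=1}^{l}\Sym^{\delta_c}\Sigma\qquad\text{if }n=2l+1,
\]
or
\[
X_\delta=\{\pm1\}\times\widetilde{\Sym}{}^{\delta_l}\Sigma\times
\prod_{c=1}^{l-1}\Sym^{\delta_c}\Sigma\qquad\text{if }n=2l.
\]
On $S_\delta$ the class $w_2$ is the parity of $\sum_{c\le l}c\,\delta_c$ in
the first case, and of $l(g-1-\delta_l/2)+\sum_{c<l}c\,\delta_c$ in the second.
\end{lem}

\begin{proof}
Let $E$ have a Harder--Narasimhan flag $F_\bullet$ satisfying \eqref{degrees}.
Since every $\delta_c<g-1$, the bundle $\Hom(L_c,L_d)\otimes K$ has negative
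degree whenever $d\ge c+2$. So every Higgs field satisfies
$\phi F_c\subset F_{c+1}\otimes K$, and the same holds in families. Giving
$L_c$ the weight $(n+1)/2-c$ thus defines a weighting.

If $(E,\phi)$ is stable, then each $\theta_c\colon L_c\to L_{c+1}\otimes K$ is
non-zero, because $\deg F_c>0$. Conversely, suppose every $\theta_c$ is
non-zero. The proper graded invariant subbundles of $V$ are then the sums
$L_c\oplus\dots\oplus L_n$ with $c>1$, and these have negative degree. So
$(V,\theta)$ is stable, and hence so is $(E,\phi)$.

By fact (b), $S_\delta$ is therefore the stack of weighted pairs of this type
with all $\theta_c\ne0$. At each of its points $\sigma=0$, and the computation
in Lemma \ref{index} gives $\iota=\iota(\delta)$. So $\HH^2(C^+)=0$, and by
\eqref{tangent} the stack $S_\delta$ is smooth of dimension $N-\iota(\delta)$.

The Rees construction extends the action $(E,\phi)\mapsto(E,z^2\phi)$ of
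$z\in\C^*$ to a morphism $\C\times S_\delta\to S_\delta$. At $z=0$ it sends
$(E,\phi)$ to $(V,\theta)$. Thus $S_\delta$ has the cohomology of the stack of
graded pairs. Let $D_c$ be the divisor of $\theta_c$, so that
$L_c=L_{c+1}K(-D_c)$.

For $n=2l+1$, the orientation trivializes $L_{l+1}$. A graded pair is then
determined up to isomorphism by $D_1,\dots,D_l$, which are arbitrary.

For $n=2l$ we have $L_{l+1}=L_l^{-1}$. In addition to the divisors, one chooses
the square root $L_l$ of $K(-D_l)$ and one of two orientations. The two
orientations give non-isomorphic pairs, since an isometry preserving
$F_\bullet$ has determinant $1$. This identifies the coarse space with
$X_\delta$ in both cases.

Finally, $w_2(E)$ is the parity of $\deg L_1+\dots+\deg L_l$, and
\eqref{degrees} gives the stated values.
\end{proof}

We can now prove the theorem. Remove from $\M^w$ the closure of the set in
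Lemma \ref{codim}. This does not change $H^j$ for $j\le2m-2$. What remains is
the disjoint union of $U$ and open subsets $S_\delta^\circ\subset S_\delta$,
for the small $\delta$ of class $w$. The complement of $S_\delta^\circ$ in
$S_\delta$ has codimension at least $m-\iota(\delta)$. Hence
\[
H^{j-2\iota(\delta)}(S_\delta^\circ)=H^{j-2\iota(\delta)}(X_\delta)
\qquad\text{for }j\le2m-2.
\]

By fact (b), we can add the $S_\delta^\circ$ to $U$ one at a time so that each
partial union $O$ is open. We claim that $H^j(O)$ is pure of weight $j$ for
$j\le2m-2$. For $O=U$ this follows from Lemma \ref{open} and fact (a). Adding a
stratum $S=S_\delta^\circ$ of codimension $\iota$ gives the Gysin sequence
\[
H^{j-1}(O)\to H^{j-2\iota}(S)(-\iota)\to H^j(O\cup S)\to H^j(O)\to
H^{j+1-2\iota}(S)(-\iota).
\]
Since $S$ is smooth, the second term has weights at least $j$ and the last has
weights at least $j+1$ \cite{De}. So for $j\le2m-2$ the two outer maps vanish.
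The resulting short exact sequence proves the claim by induction, and it shows
that
\[
P(M_n^w)\equiv P(\B^w)+\sum_{\delta\text{ of class }w}
t^{2\iota(\delta)}P(X_\delta)\pmod{t^{2m-1}}.
\]
Here $2m-1=2g-21$. Defects that are not small contribute nothing modulo
$t^{2m-1}$, so we may sum over all defects, using the formulas of Lemma
\ref{strata} to define $X_\delta$ and its class.

Select those of class $w$ by inserting the factor $\frac12(1+(-1)^{w+w_2})$,
and apply fact (c). For $n=2l+1$ the sum is
\[
\tfrac12\bigl(A_l^++(-1)^wA_l^-\bigr).
\]
For $n=2l$ we use $(-1)^{l\delta_l/2}=(i^{\,l})^{\delta_l}$, and the sum is
\[
A_{l-1}^+Y(t^{n-2})+(-1)^{w+l(g-1)}A_{l-1}^-Y(i^{\,l}t^{n-2}).
\]
Adding \eqref{AB} gives Theorem \ref{main}. \qed

\medskip
The proof also identifies the $h$ extra classes in Corollary \ref{cor}(1). They
are the classes of the irreducible components of the divisor
$\overline{S_\delta}$ with $\delta=(1,0,\dots,0,1)$.

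\end{document}
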